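\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}{\mathbf v}
\newcommand{\sv}{\mathbf s}
\newcommand{\sgap}{\gamma^{\operatorname{sh}}}
\newcommand{\w}[1]{\mathsf{#1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relays and the shifted Lonely Runner Conjecture]
{Relays and computer-free counterexamples to the Shifted Lonely Runner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanco, Criado and Santos (2026) disproved the shifted Lonely Runner
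Conjecture for $5\le n\le 17$ and determined three shifted loneliness gaps
exactly. Their proof runs an algorithm for the covering radius of a zonotope.

We prove the same theorem using only intervals on a line:
\begin{enumerate}
\item The sharp lower bounds $15/94$, $9/67$ and $2/15$ follow from one
observation about a runner that is used twice in a chain of intervals.
\item The upper bounds follow from explicit relays, printed in full, each
leg of which is checked with two multiplications.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The shifted Lonely Runner Conjecture}

Let $n$ runners move on the track $\R/\Z$ with distinct velocities
$\vv=(v_1,\dots,v_n)\in\Z_{>0}^n$ and starting positions $\sv\in\R^n$.
We refer to each runner by its velocity.

\begin{definition}
The \emph{loneliness gap} of $\vv$ shifted by $\sv$, and the
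\emph{shifted loneliness gap} of $\vv$, are
\[
\gamma(\vv;\sv):=\max_{t\in\R}\,\min_{i}\,\dist(s_i+v_it,\Z),
\qquad
\sgap(\vv):=\min_{\sv}\,\gamma(\vv;\sv).
\]
\end{definition}

The Lonely Runner Conjecture of Wills~\cite{Wills} predicts that
$\gamma(\vv;\mathbf 0)\ge 1/(n+1)$. Beck, Ho\c sten and
Schymura~\cite{BHS} recorded the following stronger version.

\begin{conjecture}[Shifted Lonely Runner Conjecture, sLRC]
Every vector $\vv$ of $n$ distinct positive integers has $\sgap(\vv)\ge1/(n+1)$.
\end{conjecture}

This holds for $n=2$~\cite{BHS}, $n=3$~\cite{CMNS,Rifford} and
$n=4$~\cite{ACS}. Poliakova~\cite{Poliakova} has shown that it fails for all
$n\ge95$, with velocities other than $(1,\dots,n)$.

\subsection*{Counterexamples to sLRC}

The first counterexamples are due to Blanco, Criado and Santos. Our purpose is
to give a simpler proof of their main theorem.

\begin{theorem}[\cite{BCS}; Propositions~\ref{prop:five}--\ref{prop:eight},
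\ref{prop:sharp} and~\ref{prop:all}]\label{thm:main}
\begin{align*}
\sgap(1,2,3,4,5)&=\tfrac{15}{94}<\tfrac16,\\
\sgap(2,3,4,5,6,8)&=\tfrac2{15}<\sgap(1,2,3,4,5,6)=\tfrac9{67}<\tfrac17,\\
\sgap(1,2,\dots,n)&<\tfrac1{n+1}\qquad\text{for } 7\le n\le17.
\end{align*}
In particular, sLRC fails for every $n$ with $5\le n\le17$.
\end{theorem}

The proof in~\cite{BCS} starts from the description of $\sgap$ as a covering
radius~\cite{HM}. A program then covers the $(n-1)$-dimensional space of
starting positions by polytropes, or finds an uncovered point. Both the three
lower bounds and the cases $7\le n\le17$ rest on the output of that program.
We know of no other proof of them.

The proof below needs no computer and uses no outside result. For the lower
bounds (Section~\ref{sec:lower}) we never parametrize the starting positions.
We look only at the order in which the runners could take turns near the
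origin, and exclude every order by adding up lengths. For the upper bounds
(Section~\ref{sec:upper}) we exhibit such an order, together with the times of
the handovers. That part is a finite certificate, of about 450 legs in total.
The further computational results of~\cite{BCS}, such as their census of small
velocity vectors, are not considered here.

\subsection*{Relation to earlier work}

The three optimal starting vectors in Proposition~\ref{prop:sharp} are taken
from~\cite{BCS}. Chains of intervals with free starting points were used by
Rifford~\cite{Rifford}, whose ``bridges'' are our visits. Comparing the times
$t$ and $t+\frac12$, as we do in Proposition~\ref{prop:eight}, is a standard
device for this problem; see~\cite{BGGST}. Our starting positions for $n\ge7$
place most even runners about half a lap from the origin. This was suggested by
the half-lap shifts in~\cite{Poliakova}, a paper that in turn builds on Goddyn
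and Wong~\cite{GW}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Visits and words}

Throughout this section and the next, $(\vv,\gamma)$ is one of
\[
\big((1,2,3,4,5),\tfrac{15}{94}\big),\qquad
\big((1,2,3,4,5,6),\tfrac9{67}\big),\qquad
\big((2,3,4,5,6,8),\tfrac2{15}\big),
\]
and we assume, for a contradiction, that $\gamma(\vv;\sv)<\gamma$ for some $\sv$.

Rescale time so that one unit becomes $L:=30/\gamma$. The times when runner
$v$ is at distance less than $\gamma$ from the origin form open intervals, its
\emph{visits}. They alternate with closed intervals, its \emph{pauses}. Visits
and pauses have lengths $\ell_v=60/v$ and $g_v=(L-60)/v$, respectively. Our
assumption says that \emph{the visits cover $\R$}. The values we need are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ccccccc}
 & v & 1&2&3&4&5&6&8\\ \hline
 & \ell_v & 60&30&20&15&12&10&7\frac12\\ \hline
\gamma=15/94,\ L=188: & g_v &128&64&42\frac23&32&25\frac35&&\\
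\gamma=9/67,\ L=223\frac13: & g_v
 &163\frac13&81\frac23&54\frac49&40\frac56&32\frac23&27\frac29&\\
\gamma=2/15,\ L=225: & g_v &&82\frac12&&41\frac14&&27\frac12&20\frac58
\end{array}
\]

\begin{definition}
A \emph{word} is a finite family of visits whose union is connected, and none of
which lies in the union of the others. We list its visits from left to right,
writing the letter $\w v$ for a visit of runner $v$. The \emph{span} $|W|$ of a
word $W$ is the length of its union.
\end{definition}

Consecutive letters of a word form a word, and $|XY|\le|X|+|Y|$. A minimal cover
of a compact interval $I$ by visits is a word, and its span is strictly larger
than the length of $I$.

\subsection{Repeated letters}

\begin{lemma}\label{lem:repeat}
If $\w vX\w v$ is a word whose two ends are $k\ge1$ periods of runner $v$ apart,
then
\[
|\w vX\w v|=kg_v+(k+1)\ell_v
\qquad\text{and}\qquad
|X|>kg_v+(k-1)\ell_v .
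\]
In particular $|X|>g_v$. If moreover $|X|\le2g_v+\ell_v$, then $k=1$ and
$|\w vX\w v|=g_v+2\ell_v$.
\end{lemma}

\begin{proof}
The closed interval between the two ends consists of $k$ pauses and $k-1$
visits of runner $v$, and it is covered by the open intervals of $X$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $(a,b,c)$ be $(3,4,5)$, $(4,5,6)$ or $(4,6,8)$, according as $\gamma$ is
$15/94$, $9/67$ or $2/15$.
\begin{enumerate}
\item A word in the letters $\w a,\w b,\w c$ has no repeated letter, unless it is
$\w{cabc}$ or $\w{cbac}$. We call these two words \emph{long}. They have span
$g_c+2\ell_c$, and they do not occur for $\gamma=9/67$.
\item If $U$ and $U'$ are long, a word $U\w2U'$ has span $3g_c+4\ell_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The table gives $\ell_a,\ell_b\le g_c$. So, by Lemma~\ref{lem:repeat}, there must be at
least two other letters between two $\w c$'s. Suppose that $\w a$ or $\w b$ is
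repeated, and take a shortest subword $\w xX\w x$ with $x\in\{a,b\}$. Then $X$
contains the other of these two letters at most once, and hence it contains
$\w c$ at most once. This contradicts $|X|>g_x$, because
$\ell_b+\ell_c\le g_a$ and $\ell_a+\ell_c\le g_b$.

Thus only $\w c$ can be repeated, and only around both $\w a$ and $\w b$. For
$\gamma=9/67$ even this is impossible, since $15+12\le g_6$. In the other two
cases $\ell_a+\ell_b$ and $\ell_2$ are at most $2g_c+\ell_c$. Hence successive
$\w c$'s in the words of the statement are one period apart, which gives their spans.
\end{proof}

\section{The three lower bounds}\label{sec:lower}

\subsection{Five runners}

\begin{proposition}\label{prop:five}
$\sgap(1,2,3,4,5)\ge15/94$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:three}, a word in $\w3,\w4,\w5$ has span $49\frac35$ if it is
long, and at most $47$ otherwise. Both are less than $g_2$. So a word covering a
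pause of runner $1$, which has length $128$, has the form $U\w2U'$ with $U$ and
$U'$ words in $\w3,\w4,\w5$. Since $|U|+|U'|>98>47+49\frac35$, both are long.
But then the span is $3g_5+4\ell_5=124\frac45<128$.
\end{proof}

\subsection{Six consecutive velocities}

\begin{proposition}\label{prop:six}
$\sgap(1,2,3,4,5,6)\ge9/67$.
\end{proposition}

\begin{proof}
A word in $\w4,\w5,\w6$ has no repeated letter, so its span is at most $37<g_3$.
We first show that \emph{every word in $\w3,\w4,\w5,\w6$ has span at most
$g_2=81\frac23$}.

A counterexample has exactly one $\w3$, and each other letter at most once on
each side of it. These seven letters have total length $94$. Hence at most one
is missing, and it is a $\w5$ or a $\w6$. By Lemma~\ref{lem:repeat} the two
$\w4$'s are one period apart, so they span $70\frac56$. It follows that
\begin{equation}\label{eq:fours}
\begin{gathered}
\text{the letters between the $\w4$'s, other than $\w3$, have total length}>20\tfrac56,\\
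\text{and the letters outside the $\w4$'s have total length}>10\tfrac56 .
\end{gathered}
\end{equation}
The letters $\w5,\w6,\w6$ cannot be split in this way, so both $\w5$'s occur.
They too are one period apart, and they span $56\frac23$. Thus the letters between
them, other than $\w3$, total more than $12\frac23$, and those outside them total
more than $25$.

If both $\w4$'s were outside the $\w5$'s, the word would contain $\w{636}$, which
is impossible as $20\le g_6$. Therefore one $\w4$ lies between the $\w5$'s, while
the other $\w4$ and both $\w6$'s lie outside them. The $\w6$'s then span more
than $56\frac23>g_6+2\ell_6$, so they are at least two periods apart. The letters
between them must total more than $2g_6+\ell_6=64\frac49$, and so they include both
$\w4$'s. Now the only letters between the $\w4$'s are $\w3$ and one $\w5$,
against~\eqref{eq:fours}. This proves the claim.

Consider a word covering a pause of runner $1$, of length $163\frac13$. By the
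claim it has exactly one $\w2$, and the part on each side of the $\w2$ has span more
than $163\frac13-30-81\frac23>37$. So each side contains exactly one $\w3$, and the
word is $UMU'$, where $M$ runs from one $\w3$ to the other. The letters between
the $\w3$'s total at most $104<2g_3+\ell_3$, so $|M|=94\frac49$. Then
$|U|+|U'|>68\frac89>37+27$, and each of $U$ and $U'$ is a permutation of $\w{456}$.

The subword from the $\w4$ in $U$ to the $\w4$ in $U'$ has span between $|M|$ and
$|M|+74$. This forces $k=2$ in Lemma~\ref{lem:repeat}. So that span is
$126\frac23$, and the letters between these $\w4$'s span more than
$96\frac23>|M|$. Some $\w5$ or $\w6$ of $U$ or $U'$ must therefore lie between them.
The whole word then has span at most $126\frac23+12+12+10<163\frac13$, a
contradiction.
\end{proof}

\subsection{The vector $(2,3,4,5,6,8)$}

\begin{proposition}\label{prop:eight}
$\sgap(2,3,4,5,6,8)\ge2/15$.
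\end{proposition}

\begin{proof}
The even runners have period $L/2=112\frac12$. Let $E$ be the set of times, modulo
$112\frac12$, that lie in none of their visits. In time $L/2$ an odd runner
changes its position by half a lap. Hence, for $t\in E$, one of $t$ and $t+L/2$
lies in a visit of runner $3$ and the other in a visit of runner $5$.

So every point of $E$ has a representative in $(p-10,p+10)\cap(q-6,q+6)$, where
$p$ is the center of a visit of runner $3$ and $q+L/2$ is the center of a visit of
runner $5$. As $\gcd(75,45)=15$, we can choose the origin and the direction of
time so that $p\in75\Z$ and $q\in d+45\Z$, with $0\le d\le7\frac12$. The
intersection is empty unless $|q-p|<16$. Modulo $225$ this leaves the pairs
$(p,q)=(0,d)$, $(150,d+135)$ and $(75,d+90)$. Thus, modulo $112\frac12$, the set
$E$ lies in the union of three \emph{windows}
\[
I_0=\big(d-6,\,\min\{10,d+6\}\big),\qquad
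I_+=\big(27\tfrac12,\,d+28\tfrac12\big),\qquad
I_-=\big(d-28\tfrac12,\,-27\tfrac12\big).
\]
Each has length at most $12$, and $I_-$ is empty unless $d<1$.

Remove from the circle $\R/112\frac12\Z$ those windows that meet $E$. Each
remaining closed arc is covered by a word in the even letters. Different arcs use
different visits, since no visit of an even runner meets $E$. On this circle
runner $2$ has one visit and runner $4$ has two. By Lemma~\ref{lem:three}, a word
in $\w6,\w8$ has span at most $17\frac12$. A word in $\w4,\w6,\w8$ has span
$35\frac58$ if it is long, and at most $32\frac12$ otherwise. Hence an arc of length
at least $17\frac12$ uses a $\w2$ or a $\w4$, and an arc of length at least $36$
uses exactly one $\w2$. There are four cases.

\begin{enumerate}
\item \emph{At most one window is removed.} Then an interval of length
$100\frac12$ is covered by a word $U\w2U'$. Since
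$|U|+|U'|>70\frac12>32\frac12+35\frac58$, both $U$ and $U'$ are long. But then the
span is only $3g_8+4\ell_8=91\frac78$.

\item \emph{Exactly $I_-$ and $I_+$ are removed.} The arcs have lengths $55$ and
$55\frac12$, and both need the $\w2$.

\item \emph{All three are removed.} The arc of length $55\frac12$ takes the $\w2$.
The other two have lengths $21\frac12\pm d$ with $d<1$, so each takes a $\w4$.
These two visits avoid $E$, so they lie in $(d-28\frac12,\,d+28\frac12)$, which has
length $57$. But two visits of runner $4$ span at least $71\frac14$.

\item \emph{Exactly $I_0$ and one other window are removed.} One arc has length
$78$ and takes the $\w2$. The other has length at least $17\frac12$ and takes a
$\w4$. So the first is covered by a word $U\w2U'$ with at most one $\w4$; say $U'$
has none. Since $|U|+|U'|>48$, we get $|U'|>7\frac12$ and $|U|>22\frac12$, so each
of them contains a $\w6$. The letters on either side of the $\w6$ total at most
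$22\frac12$ in $U$ and at most $7\frac12$ in $U'$. Hence the letters between the two
$\w6$'s total at most $60<2g_6+\ell_6$, and the $\w6$'s span $47\frac12$. The whole
word has span at most $47\frac12+22\frac12+7\frac12<78$.
\end{enumerate}
Each case is contradictory.
\end{proof}

\section{Relays and the upper bounds}\label{sec:upper}

\subsection{Relays}

Fix a positive integer $D$, and let runner $v$ start at $S_v/D$. At time $T/D$
its position is $(S_v+vT)/D$.

\begin{definition}
A \emph{relay of radius $R$} is a list $u_1{:}T_1,\ \dots,\ u_m{:}T_m$ of runners
and times, with $0=:T_0<T_1<\dots<T_m=D$, such that for every $j$ the two numbers
\[
S_{u_j}+u_jT_{j-1}\qquad\text{and}\qquad S_{u_j}+u_jT_j
\]
are at distance at most $R$ from the same multiple of $D$. We call $u_j{:}T_j$ a
\emph{leg}.
\end{definition}

\begin{lemma}\label{lem:relay}
If a relay of radius $R$ exists, then $\sgap(\vv)\le R/D$.
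\end{lemma}

\begin{proof}
By linearity, runner $u_j$ stays within $R/D$ of the origin during
$[T_{j-1}/D,\,T_j/D]$. These intervals cover a full period.
\end{proof}

\subsection{The three sharp relays}

\begin{proposition}\label{prop:sharp}
The bounds in Propositions~\ref{prop:five}, \ref{prop:six} and~\ref{prop:eight}
are attained.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:relay} to the following relays. The values $S_v$ are listed
in order of increasing $v$.
{\small
\begin{verbatim}
v = (1,2,3,4,5)      D = 188   R = 30   S = (0,92,76,94,144)
  1:30  3:40  2:63  4:78  5:90  3:110  4:125  5:127  2:157  4:158  1:188

v = (1,2,3,4,5,6)    D = 134   R = 18   S = (0,78,74,102,124,108)
  1:18  3:20  2:37  4:46  6:52  5:59  3:70.5  4:79  5:86  2:104  4:113
  6:116  1:134

v = (2,3,4,5,6,8)    D = 360   R = 48   S = (0,348,204,0,192,264)
  2:24  6:30  4:51  8:63  5:80  6:96  8:108  3:140  6:156  2:204  6:210
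  4:230  3:260  6:276  8:280  5:297  4:320  6:336  2:360
\end{verbatim}
}
\noindent
For instance, the leg $4{:}78$ of the first relay starts at $T=63$, and
$94+4\cdot63=2\cdot188-30$ and $94+4\cdot78=2\cdot188+30$.
\end{proof}

\subsection{From seven to seventeen runners}

\begin{proposition}\label{prop:all}
$\sgap(1,\dots,n)<1/(n+1)$ for $7\le n\le17$.
\end{proposition}

\begin{proof}
Take $D=10^4$, so that a leg is checked by reading the last four digits of
$S_u+uT$ at its two ends. Each relay below has radius $R<D/(n+1)$. For instance,
for $n=17$ the leg $10{:}1528$ starts at $T=1417$, and the two numbers are
$19445$ and $20555$.
{\small
\begin{verbatim}
n = 7    R = 1249
S = (9250,5000,5830,5000,3250,5300,2970)
  1:1900  2:3110  5:3500  4:4000  6:4320  3:5120  5:5590  6:5950
  4:6550  7:6890  2:8000  3:8450  4:9000  6:9200  5:9550  1:10000

n = 9    R = 999
S = (50,5000,5470,5000,3250,4880,3555,4840,3450)
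  1:900   6:1010  4:1400  3:1800  8:2010  2:2990  9:3030  8:3200
  5:3520  4:3990  9:4025  6:4300  8:4515  3:5160  5:5540  8:5700
  6:6010  4:6495  7:6775  8:7010  2:7900  3:8505  4:8990  1:10000

n = 11   R = 833
S = (5260,5000,200,5000,8120,5000,8964,5000,3916,9900,2880)
  3:210   5:530   8:700   6:950  10:1050  4:1458  7:1695  9:1800
  8:1950 10:2090  2:2900  7:3000  3:3543  4:3950  1:5530  8:5700
  6:5950 10:6050  4:6400  3:6800  8:6950 10:7090  2:7910 11:7930
 10:8050  8:8220  5:8542  4:8950 10:9050  6:9300  8:9475  9:9657
  3:10000

n = 12   R = 769
S = (5238,4900,160,4780,4910,5000,7914,5000,5500,4570,7600,4380)
  3:200   7:406  12:530   8:710   6:900   5:1150  4:1480 10:1618
  7:1800  8:1970 11:2100 12:2180  2:2900  5:3100  3:3500 10:3615
  4:3995  1:5530  8:5710  6:5950  7:6120  4:6400  3:6866  5:7170
  2:7920 12:8030  8:8200  9:8350 11:8468 10:8615  4:8900  5:9100
  6:9290  8:9470 10:9600 12:9695  3:10000

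n = 13   R = 714
S = (4850,4980,9640,4052,9700,4300,1810,4980,2410,5200,1020,5000,760)
  3:358  12:450  10:545   8:715  13:760  11:850   6:1069  7:1200
 12:1309  4:1663 11:1790  8:1950  5:2200  2:2860 12:2970 13:3050
  8:3216  3:3691 12:3809  4:4165  6:4300  8:4450  1:5850  6:6000
  5:6200 12:6309  4:6600  3:7024 12:7130 11:7200  2:7860 12:7950
  5:8100  8:8215  7:8410 10:8550  9:8695 12:8809  4:9165  6:9300
  8:9450 10:9540 12:9641  7:9843 11:9900  3:10000

n = 14   R = 666
S = (4858,4920,9555,4095,9550,4500,1510,4840,2260,4900,1360,4910,740,
     5000)
  3:370  12:450  10:570   8:726  11:820   6:1025 14:1118  7:1250
 12:1310  4:1640 11:1750 14:1820  8:1970  5:2210  2:2870 12:2975
 13:3065  8:3200 14:3260  3:3703 12:3810  4:4140  6:4350  8:4477
  1:5807  6:6000  5:6210 12:6310  4:6600  3:7036 12:7100 11:7208
  2:7870 12:7970  5:8200 14:8261  7:8450 10:8570  9:8705 12:8810
  4:9140  6:9350  8:9450 10:9550 12:9600 14:9690  7:9850 11:9930
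  3:10000

n = 15   R = 624
S = (5150,4860,240,4800,9850,5100,4740,4820,5230,4840,7150,4850,7910,
     5000,4830)
  3:120  13:205  11:315  14:390  12:460  10:570   8:720   6:900
 13:975  15:1040 14:1115 11:1200  4:1455 10:1575  9:1700 13:1745
 14:1825  8:1950  5:2100  7:2260  2:2880 12:2975 15:3050  3:3460
 10:3550  7:3650  4:3950  5:4100  6:4250  1:5460 10:5570  8:5720
  6:5910  5:6150  4:6400  3:6750 14:6825  8:6970 15:7050 12:7140
  9:7260  2:7880 12:7950  5:8100  8:8200 14:8250  9:8350 15:8385
 11:8460 10:8575 13:8650  4:8900 14:8970 15:9050  6:9250  7:9400
  8:9460 10:9550 12:9640 15:9715  3:10000

n = 16   R = 588
S = (5170,5000,360,4808,9800,5030,5000,4960,5450,4970,7500,5240,8122,
     5230,5150,5000)
  5:120  13:180  11:278  16:348  12:445  10:560   8:700   7:750
  6:900  13:955  15:1020 14:1090 11:1160  4:1445 10:1555  9:1650
 13:1728 14:1810  8:1950  5:2100  7:2210  2:2780 16:2848 12:2920
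 11:3000 15:3020  3:3405 16:3450 10:3500  7:3653  4:3930  5:4100
  6:4250  1:5400 12:5445 10:5560  8:5650 11:5733  6:5925  5:6155
  4:6400  3:6730 14:6810  8:6952 15:7020 12:7110  9:7220  2:7780
  7:7930  5:8157 14:8230  9:8300 15:8360 11:8450 10:8561 13:8651
  4:8900 14:8952 15:9028 16:9070  6:9250  7:9350  8:9450 10:9550
 12:9600 14:9660 16:9700  3:10000

n = 17   R = 555
S = (4800,5010,345,5340,9750,5000,8320,4860,5492,5275,7800,5282,2133,
     5000,5030,5000,7450)
  5:161   7:318  14:380  12:430  10:500   9:562.5 13:600  8:710
 17:750   6:910  16:970  15:1030  4:1300 17:1350 13:1417 10:1528
 16:1590  7:1747 14:1824  8:1950  5:2160 16:2220  2:2700  9:2780
 16:2847 12:2900 11:2970 15:3034  3:3403 16:3450 10:3527  4:3800
  9:3890 14:3950  5:4100  6:4250 17:4300 15:4350  8:4450  7:4604
 14:4650  1:5750  6:5900  7:6030  4:6300 15:6367  3:6720 13:6800
 14:6824  8:6961 15:7020 12:7106  9:7220  2:7770 17:7800 16:7847
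 12:7939  5:8100  8:8200 14:8250  9:8335 11:8420 10:8527  4:8800
  7:8890 14:8965 15:9030 16:9080  6:9250 11:9335  9:9450 10:9520
 12:9605 14:9650 15:9700  3:10000
\end{verbatim}
}
\noindent
For $n=8$ and $n=10$, take the relay for $n+1$ and give each leg of the fastest
runner to the runner that precedes it. For $n=8$ this creates the legs
$2{:}3030$ and $4{:}4025$, and the radius becomes $1100<D/9$. For $n=10$ it
creates the leg $2{:}7930$, and the radius becomes $860<D/11$.
Lemma~\ref{lem:relay} now applies in all cases.
\end{proof}

Together with Propositions~\ref{prop:five}--\ref{prop:eight}
and~\ref{prop:sharp}, this proves Theorem~\ref{thm:main}.

\begin{remark}[How the relays were found]
This remark plays no role in the proof. If all even runners start at $1/2$, the
times they leave uncovered form short intervals near the fractions $a/(2q)$ with
$q$ odd and $q\le(n+1)/2$. The two longest, around $0$ and $1/2$, go to runner $1$
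and to a short chain that includes runner $3$. We placed the other odd runners on
the remaining intervals, and moved some even runners to close what was left.
The resulting positions are not claimed to be optimal.
\end{remark}

\section*{Declarations}

\subsection*{AI statement}
This paper was written by an AI model. No program was run, either to find the
relays or to check them. Every leg was checked by direct arithmetic.

\begin{thebibliography}{99}

\bibitem{ACS}
D.~Alc\'antara, F.~Criado and F.~Santos,
\emph{Covering radii of $3$-zonotopes and the shifted Lonely Runner Conjecture},
arXiv:2506.13379 (2025).

\bibitem{BHS}
M.~Beck, S.~Ho\c sten and M.~Schymura,
\emph{Lonely Runner Polyhedra}, Integers \textbf{19} (2019), \#A29.

\bibitem{BGGST}
W.~Bienia, L.~Goddyn, P.~Gvozdjak, A.~Seb\H o and M.~Tarsi,
\emph{Flows, view obstructions, and the lonely runner},
J. Combin. Theory Ser. B \textbf{72} (1998), 1--9.

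\bibitem{BCS}
M.~Blanco, F.~Criado and F.~Santos,
\emph{Coloopless zonotopes and counterexamples to the Shifted Lonely Runner
Conjecture}, arXiv:2603.24784 (2026).

\bibitem{CMNS}
J.~Cslovjecsek, R.~D.~Malikiosis, M.~Nasz\'odi and M.~Schymura,
\emph{Computing the covering radius of a polytope with an application to lonely
runners}, Combinatorica \textbf{42} (2022); arXiv:2009.12080.

\bibitem{GW}
L.~Goddyn and E.~B.~Wong,
\emph{Tight instances of the lonely runner}, Integers \textbf{6} (2006), \#A38.

\bibitem{HM}
M.~Henze and R.~D.~Malikiosis,
\emph{On the covering radius of lattice zonotopes and its relation to
view-obstructions and the lonely runner conjecture},
Aequationes Math. \textbf{91} (2017), 331--352.

\bibitem{Poliakova}
D.~Poliakova,
\emph{More (shifted) runners, less loneliness}, arXiv:2609.23952 (2026).

\bibitem{Rifford}
L.~Rifford,
\emph{On the time for a runner to get lonely}, arXiv:2111.13688 (2021).

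\bibitem{Wills}
J.~M.~Wills,
\emph{Zur simultanen homogenen diophantischen Approximation.~I},
Monatsh. Math. \textbf{72} (1968), 254--263.

\end{thebibliography}

\end{document}
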